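# Separation of variables for the exact $g$-function of the sinh-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Caetano and Komatsu that the universal factor of the sinh-Gordon $g$-function is given by a large-$N$ ratio of multiple integrals of the Baxter $Q$-function. The result holds for every real coupling and every volume. The convergence is monotone, and the proportionality factor is a product of four values of $Q$ and an explicit constant. This gives an integral representation of the complete $g$-function. For excited states with paired rapidities the limit acquires a ratio of two exact Gaudin determinants, and we show that both are positive.

## 1. Introduction

### 1.1. Physical origin and the overlap problem

The $g$-function of Affleck and Ludwig [AL] is the normalized overlap of a boundary state with the ground state on a circle. In integrable theories with diagonal scattering it is expressed through the thermodynamic Bethe ansatz (TBA) [DFRT, Po]. It is the product of an explicit boundary-dependent factor and the universal factor
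$$\sqrt{\det(1-G_-)/\det(1-G_+)},$$
where $G_\pm$ are the even and odd parts of the linearized TBA operator.

Separation of variables describes the same states by a Baxter function $Q$. For the sinh-Gordon model with coupling $b$, put $A=1+b^2$ and $B=1+b^{-2}$. Lukyanov [Lu] represents the squared norm, with cutoff $N$, by
$$I_N=\frac1{(2N+1)!}\int_{\mathbb R^{2N+1}}\prod_{j<k}4\sinh A(x_j-x_k)\sinh B(x_j-x_k)\prod_jQ(x_j)^2\,dx_j .$$
When $Q$ is even, this integral splits into two factors. One of them is
$$\bar I_N=\frac{2^{N^2}}{N!}\int_{\mathbb R^N}\prod_{j<k}(\cosh 2Ax_j-\cosh 2Ax_k)(\cosh 2Bx_j-\cosh 2Bx_k)\prod_j\varpi(x_j)Q(x_j)^2\,dx_j,$$
where $\varpi(x)=\sinh 2Ax\,\sinh 2Bx$. Caetano and Komatsu [CK, Section 5] conjectured that, up to the normalization of the integrals,
$$\sqrt{\frac{\det(1-G_-)}{\det(1-G_+)}}\ \propto\ \lim_{N\to\infty}\frac{\bar I_N}{\sqrt{I_N}}. \tag{1.1}$$

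We prove (1.1) and determine the factor of proportionality. This factor depends on the volume. It accounts exactly for the part of the remaining TBA contribution, and of the boundary energy, that is independent of the boundary parameters.

### 1.2. Earlier results

For finite spin chains, boundary overlaps have been derived in separated variables [GP, EGR]. An analogue of (1.1) was proposed for the fishnet theory in [CGL]. Jiang, Komatsu and Vescovi [JKV] predicted, by analytic continuation, that excited-state overlaps involve ratios of exact Gaudin determinants.

On the mathematical side, Borot, Guionnet and Kozlowski [BGK] expanded a rescaled integral with the same pair interaction. Dworaczek Guera and Kozlowski [DK] constructed the equilibrium measure of $I_N$. Wang [Wa] used Riemann–Hilbert analysis to find the effect of inserting $\prod_je^{ax_j}$ in $I_N$, through the constant term. He showed that the central region contributes a Fredholm operator built from an amplitude analytic in a strip. Our central operator (6.1) is a form of his, and the representation (6.2) of the amplitude is taken from [Wa, Appendix B].

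These results concern the product of the two parity factors, while (1.1) concerns their quotient. None of their asymptotic theorems is used below.

### 1.3. Method, scope, and plan

The quotient is an integral of expectations of increasing observables. A correlation inequality therefore lets us replace the weight by one with the slowest exponential decay compatible with the cutoff (Section 3).

For such weights we prove an exact identity at finite $N$ (Sections 4–6). It is analogous to the Toeplitz identities of [GC, BO] and their Toeplitz-plus-Hankel versions [BE]. As in [Bö], the mechanism is Jacobi's theorem on complementary minors.

Section 7 transforms the limiting operator into the TBA operator. Section 8 treats the zeros of $Q$, and Section 9 completes the proofs. Appendix A collects the properties of the TBA data.

We take the TBA expression as the definition of $g$ and do not construct the boundary field theory. We do not treat states with a particle at rest, and we give no rate of convergence.

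## 2. Conventions, paired states, and the limit formula

By the symmetry $b\mapsto1/b$ we may assume $b\ge1$. Let $R>0$ be the circumference in units of the inverse mass. Put
$$\alpha=\frac\pi{2A},\qquad\beta=\frac\pi{2B},\qquad\delta=\beta-\alpha,\qquad r=\frac R{\cos\delta}.$$
Then $\alpha+\beta=\pi/2$, $\cos\delta=\sin2\alpha$ and $A+B=AB$. We write $F^{[y]}(x)=F(x+iy)$ and $\widehat F(p)=\int e^{-ipx}F(x)\,dx$. Set
$$\zeta(z)=\tanh\frac z2,\qquad \mathsf s(z)=\frac{\sinh z-i\cos\delta}{\sinh z+i\cos\delta},\qquad S=\frac{(\log\mathsf s)'}{2\pi i},\qquad \widehat S(p)=\frac{\cosh\delta p}{\cosh(\pi p/2)}.$$

Let $m\ge0$, and let $\theta_j$, $j=\pm1,\dots,\pm m$, be distinct real numbers. The TBA equation and the Baxter function are [Za, Lu, Te, BS]
$$Y(x)=\prod_j\mathsf s\bigl(x-\theta_j+\tfrac{i\pi}2\bigr)\,e^{-R\cosh x+(S*L)(x)},\qquad L=\log(1+Y), \tag{2.1}$$
$$Q(z)=\prod_j\zeta(z-\theta_j)\,e^{(H(z)-r\cosh z)/2},\qquad H=\tfrac1\pi\operatorname{sech}*L,\qquad|\operatorname{Im}z|\le\tfrac\pi2. \tag{2.2}$$
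Equation (2.1) has a unique solution with bounded $L\ge0$; see Appendix A. Define real phases $Z_j$ and the exact Gaudin matrix by
$$e^{iZ_j}=\frac{Q(\theta_j-2i\alpha)}{Q(\theta_j+2i\alpha)},\qquad \mathcal J_{jk}=\frac{\partial Z_j}{\partial\theta_k}.$$
The derivative includes the variation of $L$.

A *paired state* is a configuration with $\theta_{-j}=-\theta_j$ and $0<\theta_1<\dots<\theta_m$ that solves the exact Bethe equations $e^{iZ_j}=-1$. The ground state is the case $m=0$. For a paired state put
$$\mathcal J_\pm=[\mathcal J_{jk}\pm\mathcal J_{j,-k}]_{j,k=1}^m .$$
Let $G_\pm$ be the restrictions, to even and odd functions in $L^2(\mathbb R)$, of the operator with kernel $S(x-y)n(y)$, where $n=Y/(1+Y)$. Empty determinants equal one.

For an even weight $w$ define
$$M_N^+=\Bigl[\int_{\mathbb R}w\cosh2jAx\,\cosh2kBx\,dx\Bigr]_{j,k=0}^N,\qquad M_N^-=\Bigl[\int_{\mathbb R}w\sinh2jAx\,\sinh2kBx\,dx\Bigr]_{j,k=1}^N,$$
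$$\rho_N(w)=\det M_N^+/\det M_N^-.$$
For $w=Q^2$, Andréief's identity gives $I_N=4^N\det M_N^+\det M_N^-$ and $\bar I_N=2^N\det M_N^-$. Hence $I_N/\bar I_N^{\,2}=\rho_N(Q^2)$.

**Theorem 2.1 (Limit formula).** *Let $b\ge1$ and $R>0$. For every paired state, $\det\mathcal J_\pm>0$, the sequence $I_N/\bar I_N^{\,2}$ is nonincreasing, and*
$$\boxed{\ \lim_{N\to\infty}\frac{I_N}{\bar I_N^{\,2}}=\frac{\sqrt2\,\pi}{b+b^{-1}}\;Q(0)\,Q(i\alpha)\,Q(i\beta)\,Q\bigl(\tfrac{i\pi}2\bigr)\;\frac{\det(1-G_+)}{\det(1-G_-)}\;\frac{\det\mathcal J_-}{\det\mathcal J_+}.\ } \tag{2.3}$$

To state the consequence for $g$, let each of the boundary parameters $\xi_1,\xi_2$ be real, or imaginary with modulus below $\pi/2$. The reflection factor and the boundary energy are [BRZ, Eqs. (49), (50), (53)]
$$\mathcal R(x)=\frac{\sinh(\frac x2+\frac{i\pi}4)}{\sinh(\frac x2-\frac{i\pi}4)}\prod_{y=\alpha,\beta}\frac{\cosh\frac{x-iy}2}{\cosh\frac{x+iy}2}\prod_{l=1,2}\frac{\sinh x-i\cosh\xi_l}{\sinh x+i\cosh\xi_l},$$
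$$\mathcal E=\frac{2\cosh\xi_1+2\cosh\xi_2-1-\cos\alpha-\cos\beta}{4\cos\delta}.$$
With ground-state data, the exact $g$-function is defined by [DFRT, Po, CK]
$$2\log g=\int_{\mathbb R}\Bigl(\frac{(\log\mathcal R)'(x)}{2\pi i}-S(2x)\Bigr)L(x)\,dx-\frac{L(0)}2+\log\frac{\det(1-G_-)}{\det(1-G_+)}. \tag{2.4}$$

**Corollary 2.2 (The complete $g$-function).** *For all $b\ge1$ and $R>0$,*
$$e^{-R\mathcal E}g=\Bigl(\frac{\sqrt2\,\pi}{b+b^{-1}}\Bigr)^{1/2}Q(\xi_1)\,Q(\xi_2)\lim_{N\to\infty}\frac{\bar I_N}{\sqrt{I_N}}.$$
*Replacing the limit by its $N$th term gives a lower bound for every $N$.*

## 3. The even and odd ensembles and a monotone comparison

In this section weights are even, continuous, positive almost everywhere, and have the moments that occur. Put
$$\mathcal W=\prod_{i<j}(\cosh2Ax_j-\cosh2Ax_i)(\cosh2Bx_j-\cosh2Bx_i)\prod_iw(x_i).$$
Andréief's identity and the Vandermonde formula for Chebyshev polynomials give
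$$\det M_N^+=2^{N^2+1}\!\!\int_{0<x_0<\dots<x_N}\!\!\mathcal W,\qquad \det M_N^-=2^{N^2}\!\!\int_{0<x_1<\dots<x_N}\!\!\mathcal W\prod_i\varpi(x_i). \tag{3.1}$$
We call the normalized integrands the *even* and *odd ensembles* of size $N$, with expectations $\mathbb E^\pm_{N,w}$. For $x,y\ge0$ let
$$\chi(x,y)=\mathbf 1_{y>x}\,\frac{(\cosh2Ay-\cosh2Ax)(\cosh2By-\cosh2Bx)}{\varpi(y)}.$$
The $A$-factor equals $\tanh Ay-(\cosh2Ax-1)/\sinh2Ay$, and similarly for $B$. Thus $0\le\chi<1$, and $\chi$ is nondecreasing in $y$ and nonincreasing in $x$. By (3.1),
$$\rho_N(w)=2\int_0^\infty w(x)\Phi_{N,w}(x)\,dx,\qquad\Phi_{N,w}(x)=\mathbb E^-_{N,w}\prod_{l=1}^N\chi(x,x_l). \tag{3.2}$$

**Proposition 3.1 (Change of the tails).** *Let $w$ have all exponential moments. Then $\rho_N(w)$ is nonincreasing. Suppose that $w_N=e_Nw$, where each $e_N$ is nondecreasing on $(0,\infty)$, $e_N\downarrow1$ pointwise, and $\int w_Ne^{2N(A+B)|x|}dx<\infty$. Then $\lim\rho_N(w_N)=\lim\rho_N(w)$.*

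*Proof.* We use the FKG inequality in the form of [KR]: if a density $\pi$ on $\mathbb R^N$ satisfies $\pi(x\vee y)\pi(x\wedge y)\ge\pi(x)\pi(y)$, then nondecreasing functions are nonnegatively correlated. The odd ensemble has this property. Its density is a product of functions of one variable and of factors $(c(x_j)-c(x_i))_+$ with $c$ increasing.

Multiplying $w$ by a nondecreasing function tilts the ensemble by a nondecreasing function, so it increases $\Phi_{N,w}$. Next, condition the ensemble of size $N+1$ on $x_{N+1}$. The other points follow the ensemble of size $N$ tilted by a nonincreasing function. Since $\chi(x,x_{N+1})\le1$, we obtain $\Phi_{N+1,w}\le\Phi_{N,w}$.

For $N\ge N'$ it follows that
$$\rho_N(w)\le\rho_N(w_N)\le\rho_{N'}(w_N).$$
As $N\to\infty$, the last term tends to $\rho_{N'}(w)$ by dominated convergence. Now let $N'\to\infty$. ∎

## 4. A determinant for the parity quotient

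Operators act on $L^2(\mathbb R)$, and functions of $x$ act by multiplication. Let $\mathsf p=-i\,d/dx$ and $\mathsf RF(x)=F(-x)$. An operator is *even* or *odd* if it commutes or anticommutes with $\mathsf R$. Put
$$\mathsf E_y=e^{-y\mathsf p},\qquad\mathsf C_y=\mathsf E_y+\mathsf E_{-y},\qquad\Delta_y=\mathsf E_y-\mathsf E_{-y}.$$
The space $\mathcal H_y=\mathsf C_y^{-1}L^2$ is the Hardy space of the strip $|\operatorname{Im}z|<y$. On it, $\mathsf E_{\pm y}F=F^{[\pm y]}$.

Let $\Psi$ consist of the Weyl quantizations of symbols $a(x,p)$ that are bounded with all their derivatives. By the theorems of Calderón–Vaillancourt and Beals [Be; Zw, Chapters 4 and 8], an operator is in $\Psi$ exactly when it and all its iterated commutators with $x$ and $\mathsf p$ are bounded. The norms of these commutators and the symbol seminorms control each other. Consequently $\Psi$ is closed under products, adjoints, bounded inverses and holomorphic functional calculus, with uniform bounds.

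Define $\operatorname{str}X=\frac12a(0,0)$. This is the supertrace of the Weyl algebra; see [Gr, PU]. Clearly $\operatorname{str}X^*=\overline{\operatorname{str}X}$. By the Arzelà–Ascoli theorem, $\operatorname{str}$ is continuous along weakly convergent sequences that are bounded in $\Psi$.

Operators with Schwartz kernels form an ideal in $\Psi$. On this ideal, Fourier inversion gives $\operatorname{str}X=\operatorname{Tr}\mathsf RX$. Cutting off the symbols of $X_1$ and $X_2$, and removing the cutoffs one at a time, we obtain
$$\operatorname{str}(X_1X_2)=\operatorname{str}(X_2\,\mathsf RX_1\mathsf R),\qquad X_1,X_2\in\Psi. \tag{4.1}$$
Following the construction of Fuglede and Kadison [FK], we set, for even invertible $X\in\Psi$,
$$\operatorname{Sdet}X=\exp\bigl(\tfrac12\operatorname{str}\log X^*X\bigr).$$

**Lemma 4.1.**

1. *$\operatorname{Sdet}$ is multiplicative and invariant under adjoints. Along a differentiable path, $\partial_t\log\operatorname{Sdet}X_t=\operatorname{Re}\operatorname{str}(X_t^{-1}\dot X_t)$.*
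2. *Suppose $X_k$ is bounded in $\Psi$, $\sup\|X_k^{-1}\|<\infty$, and $X_k\to X$, $X_k^*\to X^*$ strongly. Then $\operatorname{Sdet}X_k\to\operatorname{Sdet}X$.*
3. *Let $X_1,X_2\in\Psi$, with $1+tX_1X_2$ invertible for $0\le t\le1$. Then $\operatorname{Sdet}(1+X_1X_2)=\operatorname{Sdet}(1+X_2X_1)^{\pm1}$, with the upper sign if both operators are even and the lower sign if both are odd.*
4. *For an even function $F$ that is invertible in $\Psi$, $\operatorname{Sdet}F(x)=\operatorname{Sdet}F(\mathsf p)=|F(0)|^{1/2}$. If $K$ is even, has a Schwartz kernel and $\|K\|<1$, then $\operatorname{Sdet}(1+K)=|\det(1+K_+)/\det(1+K_-)|$, where $K_\pm$ are its restrictions to even and odd functions.*
5. *Let $h$ be even, real on $\mathbb R$, and bounded and holomorphic in $|\operatorname{Im}z|<y$. Suppose its boundary values have bounded derivatives of all orders. Then $\mathsf C_ye^h\mathsf C_y^{-1}\in\Psi$, and its $\operatorname{Sdet}$ is $e^{h(0)/2}$.*

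*Proof.* By (4.1), $\operatorname{str}$ is a trace on even operators, which gives the derivative formula. Applying that formula to $|X_1|^tX_2$ gives multiplicativity. Invariance under adjoints then follows from $\operatorname{Sdet}(X^*X)=(\operatorname{Sdet}X)^2$.

In (2), the operators $\log X_k^*X_k$ are bounded in $\Psi$ and converge strongly. For (3), differentiate in $t$ and use (4.1) together with $(1+tX_1X_2)^{-1}X_1=X_1(1+tX_2X_1)^{-1}$. The first part of (4) is the definition. The second follows by differentiating along $1+tK$.

For (5), let
$$Z=\mathsf C_yh\mathsf C_y^{-1}=(h^{[y]}\mathsf E_y+h^{[-y]}\mathsf E_{-y})\mathsf C_y^{-1}\in\Psi .$$
The operator in question is $e^Z$, so we must show that $\operatorname{str}Z=h(0)/2$. Put $J_\epsilon=(1+\epsilon\mathsf C_y)^{-1}$. Then $\mathsf C_yJ_\epsilon$ is even and invertible in $\Psi$, and
$$(\mathsf C_yJ_\epsilon)\,h\,(\mathsf C_yJ_\epsilon)^{-1}=J_\epsilon Z+(1-J_\epsilon)h .$$
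The left side has supertrace $h(0)/2$. The right side is bounded in $\Psi$ and tends strongly to $Z$ as $\epsilon\downarrow0$. ∎

## 5. Saturated weights and an exact identity

### 5.1. Factorization of a weight

For $y=\alpha,\beta$ let $P_y(z)=\frac1{2\pi i}[\coth(z-iy)-\coth(z+iy)]$. Then
$$\widehat P_\alpha=\frac{\sinh\beta p}{\sinh(\pi p/2)},\qquad\widehat P_\beta=\frac{\sinh\alpha p}{\sinh(\pi p/2)}.$$
Let $w=e^h$, where $h$ is real, even and smooth, and is $O(e^{|x|})$ with all its derivatives. Set $u=e^{P_\alpha*h}$ and $v=e^{P_\beta*h}$. These functions are holomorphic in $|\operatorname{Im}z|<\alpha$ and $|\operatorname{Im}z|<\beta$ respectively, and smooth up to the boundary. Plemelj's formula and $2\alpha+2\beta=\pi$ give
$$u^{[\alpha]}v^{[-\beta]}=w=u^{[-\alpha]}v^{[\beta]}. \tag{5.1}$$

Among pairs whose logarithms are even, real on $\mathbb R$ and $O(e^{|\operatorname{Re}z|})$, equation (5.1) determines $(u,v)$ up to $(cu,v/c)$. Indeed, the logarithms of $u_1/u_2$ and $v_2/v_1$ glue to an $i\pi$-periodic entire function of that growth, and such a function is constant. The constant $c$ affects nothing below.

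Write $u^{[-\alpha]}=\omega\sigma$ and $v^{[-\beta]}=\tilde\omega\sigma$, with $\omega,\tilde\omega>0$ and $|\sigma|=1$. Then $w=\omega\tilde\omega$ and $\sigma(-x)=\overline{\sigma(x)}$. We call $\gamma=\sigma^2=u^{[-\alpha]}/u^{[\alpha]}$ the *amplitude* of $w$. Define two bounded odd operators and their product by
$$\mathsf U=\omega^{-1}\Delta_\alpha\,u\,\mathsf C_\alpha^{-1}=(\bar\sigma\mathsf E_\alpha-\sigma\mathsf E_{-\alpha})\mathsf C_\alpha^{-1},\qquad \mathsf V=\tilde\omega^{-1}\Delta_\beta\,v\,\mathsf C_\beta^{-1}=(\bar\sigma\mathsf E_\beta-\sigma\mathsf E_{-\beta})\mathsf C_\beta^{-1},$$
$$X=\mathsf V^*\mathsf U=\mathsf C_\beta^{-1}\bigl(\mathsf C_{\pi/2}-\mathsf E_\beta\gamma\mathsf E_{-\alpha}-\mathsf E_{-\beta}\bar\gamma\mathsf E_\alpha\bigr)\mathsf C_\alpha^{-1}. \tag{5.2}$$
Whenever $X$ is an invertible element of $\Psi$, put
$$\mathcal F(w)=\frac{\bigl(w(0)u(0)v(0)\bigr)^{1/2}}{\operatorname{Sdet}X}.$$

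### 5.2. The identity up to a constant

Let $\kappa_N=(2N+1)(A+B)$. We call $w=e^h$ *$N$-saturated* if $h''$ is a Schwartz function with integral $-2\kappa_N$. In this case $(\log u)''$ is Schwartz uniformly on the closed strip. Since $\widehat P_\alpha(0)=1/B$,
$$\log u(z)=\mp(2N+1)Az+\text{const}+o(1),\qquad\operatorname{Re}z\to\pm\infty. \tag{5.3}$$
The same holds for $v$, with $B$ in place of $A$. In particular $\mathsf U,\mathsf V\in\Psi$ and $\gamma(\pm\infty)=-1$.

Let $\mathcal P_A$ and $\mathcal P_B$ be spanned by $e^{2jAx}$ and $e^{2jBx}$, $|j|\le N$. The matrix $M_{jk}=\int we^{2(jA+kB)x}dx$ is invertible by (3.1). Put
$$K(x,y)=\sum_{j,k}e^{2jAx}(M^{-1})_{kj}e^{2kBy},\qquad(\mathsf KF)(y)=\tilde\omega(y)\int K(x,y)\,\omega(x)F(x)\,dx .$$
Then $\mathsf K$ is the projection onto $\tilde\omega\mathcal P_B$ along $(\omega\mathcal P_A)^\perp$, and its kernel is Schwartz.

**Lemma 5.1.** *For an $N$-saturated weight, $X$ is invertible and*
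$$\mathsf K=1-\mathsf UX^{-1}\mathsf V^*. \tag{5.4}$$

*Proof.* Put $a=(2N+1)A$. By (5.3), $F\in u\mathcal H_\alpha$ if and only if $e^{\pm az}F\in\mathcal H_\alpha$. By the Paley–Wiener theorem, this is equivalent to $e^{\pm\alpha p}\widehat F\in\mathcal H_a$. Likewise $F\in\omega L^2$ if and only if $\widehat F\in\mathcal H_a$.

On the Fourier side, $\Delta_\alpha$ is multiplication by $-2\sinh\alpha p$. In the strip $|\operatorname{Im}p|\le a$ this function has only the simple zeros $2ijA$, $|j|\le N$. Away from them its modulus is comparable to $e^{\alpha|\operatorname{Re}p|}$. Hence $\Delta_\alpha$ maps $u\mathcal H_\alpha$ bijectively onto the functions in $\omega L^2$ whose transforms vanish at these zeros.

Thus $\mathsf U$ is a bijection onto $(\omega\mathcal P_A)^\perp$. In the same way $\mathsf V$ is a bijection onto $(\tilde\omega\mathcal P_B)^\perp$, so $\mathsf V^*$ is surjective with kernel $\tilde\omega\mathcal P_B$. The range of $\mathsf U$ and the kernel of $\mathsf V^*$ are the kernel and the range of $\mathsf K$. They are complementary, and both assertions follow. ∎

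**Proposition 5.2.** *There is a constant $c_N$ such that $\rho_N(w)=c_N\mathcal F(w)$ for all $N$-saturated $w$.*

*Proof.* Any two such weights are joined by a path $w_t=we^{t\eta}$, where $\eta$ is a constant plus an even Schwartz function. The definitions give
$$X_t=\bigl(\mathsf C_\beta e^{tP_\beta*\eta}\mathsf C_\beta^{-1}\bigr)^*\;\mathsf V^*e^{-t\eta}\mathsf U\;\bigl(\mathsf C_\alpha e^{tP_\alpha*\eta}\mathsf C_\alpha^{-1}\bigr).$$
By Lemma 4.1(5), the outer factors cancel the variation of $(u(0)v(0))^{1/2}$ in $\mathcal F$. At $t=0$, using (4.1) with the odd operator $\mathsf U$ and then (5.4), we obtain
$$\partial_t\log\mathcal F=\frac{\eta(0)}2+\operatorname{Re}\operatorname{str}(X^{-1}\mathsf V^*\eta\,\mathsf U)=\frac{\eta(0)}2-\operatorname{Re}\operatorname{str}\bigl((1-\mathsf K)\eta\bigr)=\int K(x,-x)\,\eta\,w\,dx .$$
The last integral is $\partial_t\log\det M_N^+-\partial_t\log\det M_N^-$. Since the base point was arbitrary, $\rho_N/\mathcal F$ is constant. ∎

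## 6. Uniform inversion of the central operator and the constant

### 6.1. Analytic amplitudes

Call $\gamma$ *admissible* if it is holomorphic in $0<\operatorname{Im}z<\pi/2$, satisfies $\gamma(-\bar z)=\overline{\gamma(z)}$, and obeys
$$|\gamma|\le C\ \text{ in the strip},\qquad\operatorname{Re}\gamma\le1-c\ \text{ on }\operatorname{Im}z=\pi/4,$$
for some $C<\infty$ and $0<c\le1$. On functions whose Fourier transforms lie in $C_c^\infty$, consider the sesquilinear form
$$\Gamma=\mathsf E_{\beta-y}\,\gamma^{[y]}\,\mathsf E_{y-\alpha}+\mathsf E_{y-\beta}\,\overline{\gamma^{[y]}}\,\mathsf E_{\alpha-y}.$$
By Cauchy's theorem it is independent of $y\in(0,\pi/2)$. The endpoints may be used when $\gamma$ is continuous there. Define the even operators
$$X^{(s)}=\mathsf C_{\pi/2-s}^{-1}\bigl(\mathsf C_{\pi/2}-\Gamma\bigr)\mathsf C_s^{-1},\qquad\alpha\le s\le\beta. \tag{6.1}$$
If $\gamma$ continues the amplitude of a weight, then $X^{(\alpha)}$ is the operator (5.2).

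**Lemma 6.1.** *The operators $X^{(s)}$ and their inverses lie in $\Psi$, with bounds depending only on $b,C,c$. The number $\operatorname{Sdet}X^{(s)}$ is independent of $s$. It is continuous under pointwise convergence of uniformly admissible amplitudes, and it equals $2^{-1/2}$ for $\gamma=0$.*

*Proof.* Suppose $s,s'\ge0$ and $s+s'\ge\delta$. Choose $y\in[\alpha,\beta]$ with $y-\alpha\le s$ and $\beta-y\le s'$. Cauchy's estimates for $\gamma^{[y]}$ then bound $\mathsf C_{s'}^{-1}\Gamma\mathsf C_s^{-1}$ in $\Psi$.

The Fourier multiplier $\mu_s=\mathsf C_{\pi/2}\mathsf C_s^{-1}\mathsf C_{\pi/2-s}^{-1}$ lies between $\frac12$ and $1$, and it equals $\frac12$ at $p=0$. Write $X^{(s)}=\mu_s(1-T_s)$, where $T_s=\mathsf C_s\mathsf C_{\pi/2}^{-1}\Gamma\mathsf C_s^{-1}$.

At $y=\pi/4$ we have $\beta-y=y-\alpha=\delta/2$. Hence
$$\operatorname{Re}\langle F,\Gamma F\rangle\le(1-c)\langle F,\mathsf C_\delta F\rangle\le(1-c)\langle F,\mathsf C_{\pi/2}F\rangle .$$
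So $\mu_{\pi/4}(1-tT_{\pi/4})$ has real part at least $c/2$ for $0\le t\le1$, and it is uniformly invertible.

For $s\le s'\le s+2\alpha$ we have $T_s=X_1X_2$ and $T_{s'}=X_2X_1$, where
$$X_1=\mathsf C_s\mathsf C_{s'}^{-1},\qquad X_2=\mu_{s'}^{-1}\mathsf C_{\pi/2-s'}^{-1}\Gamma\mathsf C_s^{-1}.$$
Both factors are even and bounded in $\Psi$, because $\pi/2-s'+s\ge\delta$. The identity
$$(1-tX_2X_1)^{-1}=1+tX_2(1-tX_1X_2)^{-1}X_1$$
and its mirror image carry the inverse bound from $\pi/4$ to every $s$ in finitely many steps. The remaining assertions follow from Lemma 4.1(2)–(4). ∎

### 6.2. Saturated approximations

For $\tau>0$ and large $N$ put
$$w_N^\circ=\Bigl(1+\frac{r\cosh x}{\kappa_N}\Bigr)^{-\kappa_N},\qquad w_N^\tau=\exp\Bigl(-\tau\int_0^{\kappa_N/\tau}\log\frac{\cosh x+\cosh y}{1+\cosh y}\,dy\Bigr).$$
These weights are $N$-saturated. They approximate $e^{-r\cosh x}$ and $e^{-\tau x^2/2}$ in the sense of Proposition 3.1. For the second family this follows from $\int_0^\infty\sinh x\,(\cosh x+\cosh y)^{-1}dy=x$.

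The two limiting weights have the factorizations
$$u=e^{-r\cos\alpha\cosh z},\qquad v=e^{-r\cos\beta\cosh z},\qquad\gamma=e^{iR\sinh z},$$
$$u=e^{-\tau\beta(z^2+\alpha^2)/\pi},\qquad v=e^{-\tau\alpha(z^2+\beta^2)/\pi},\qquad\gamma=e^{4i\tau\alpha\beta z/\pi}.$$

**Lemma 6.2.** *In each family the amplitudes are admissible uniformly in $N$. The values $u(0)v(0)$ converge to their limiting value, and $\log\gamma$ converges locally uniformly in $|\operatorname{Im}z|<\pi/2$.*

*Proof.* The logarithms of the weights converge locally uniformly in $|\operatorname{Im}z|\le\pi/2$ and are uniformly $O(e^{|\operatorname{Re}z|})$ there. Their convolutions with $P_y$ therefore converge locally uniformly in $|\operatorname{Im}z|<y+\pi/2$. This proves the convergence statements.

The map $h\mapsto\log\gamma$ has Fourier multiplier $(\cosh\frac{\pi p}2-\cosh\delta p)/\sinh\frac{\pi p}2$. For $h=-\log\cosh(x/2)$, and later for $h=H$, this gives
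$$\log\gamma(z)=\frac1{\pi i}\int_{\mathbb R}\tanh(z-x)\operatorname{Re}\bigl(h^{[\delta]}-h^{[\pi/2]}\bigr)(x)\,dx. \tag{6.2}$$
There is no additive constant, since both sides are odd on $\mathbb R$. For the first choice of $h$, denote the result by
$$\lambda(z)=\frac i{2\pi}\int_{\mathbb R}\tanh(z-x)\log\Bigl(1+\frac{\cos\delta}{\cosh x}\Bigr)dx .$$
Then $\operatorname{Re}\lambda<0$ in $0<\operatorname{Im}z<\pi/2$. From $\tanh(x+\frac{i\pi}4)=\tanh2x+i\operatorname{sech}2x$ we also get
$$\operatorname{Re}\lambda(x+\tfrac{i\pi}4)\le-C_1e^{-|x|},\qquad|\lambda(x+\tfrac{i\pi}4)-\lambda(\pm\infty)|\le C_2e^{-|x|}\quad(\pm x\ge0),$$
with positive constants $C_1,C_2$.

Up to a constant factor, each of our weights equals $\exp(-\int\log\cosh\frac{x-y}2\,d\nu(y))$ for a positive measure $\nu$ on an interval $[-\ell,\ell]$. In the first family, $\nu$ has mass $\kappa_N$ at each of $\pm\ell$, where $\cosh\ell=\kappa_N/r$. In the second, $d\nu=\tau\,dy$ and $\ell=\kappa_N/\tau$. Hence $\log\gamma(z)=\int\lambda(z-y)\,d\nu(y)$ and $|\gamma|\le1$.

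Put $\Omega(x)=\int e^{-|x-y|}d\nu(y)$. In both families, $\Omega\ge\Omega_0>0$ on $[-\ell,\ell]$, uniformly in $N$. At $z=x+i\pi/4$ we have $|\gamma|\le e^{-C_1\Omega(x)}$. This suffices wherever $\Omega(x)\ge\min(\Omega_0,1/C_2)$.

Elsewhere $|x|>\ell$. Since $\gamma(\pm\infty)=-1$, we then have $|\log(-\gamma)|\le C_2\Omega(x)\le1$, so $\operatorname{Re}\gamma<0$. ∎

### 6.3. Evaluation of the constant

**Theorem 6.3 (Exact identity).** *For every $N\ge0$ and every $N$-saturated weight,*
$$\rho_N(w)=2\sqrt{\alpha\beta}\;\mathcal F(w)=\frac\pi{b+b^{-1}}\,\mathcal F(w).$$

*Proof.* We first show that $c_{N+1}=c_N$. Let $w=\cosh(x/2)^{-2\kappa_N}$, and consider the $(N+1)$-saturated weight
$$w_\ell=w\,(1+\cosh x/\cosh\ell)^{-2(A+B)},\qquad\ell\to\infty .$$
The last diagonal entries of $M^\pm_{N+1}$ are of order $e^{(A+B)\ell}$, and their quotient tends to one. The other entries in the last row are $O(\ell e^{(A-B)\ell})$, and those in the last column are $O(\ell)$. The remaining entries converge. Hence $\rho_{N+1}(w_\ell)\to\rho_N(w)$.

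The amplitude of $w_\ell$ is the product of $e^{2\kappa_N\lambda(z)}$ and the two functions $e^{2(A+B)\lambda(z\pm\ell)}$. On $\operatorname{Im}z=\pi/4$, each factor has modulus below one and tends to $-1$ at both ends. At every point of this line, at least two factors are $-1+o(1)$. The product is therefore uniformly admissible, and it converges to the first factor. Lemma 6.1 gives $\mathcal F(w_\ell)\to\mathcal F(w)$. So $c_N=c_0$ for all $N$.

Now take $w=e^{-\tau x^2/2}$. Propositions 3.1 and 5.2 and Lemmas 6.1 and 6.2 give $\lim\rho_N(w)=c_0\mathcal F(w)$.

Put $a=4AB/\tau$. The entries of $M^\pm_N$ are $\sqrt{2\pi/\tau}\,e^{2(j^2A^2+k^2B^2)/\tau}$ times $\cosh ajk$ or $\sinh ajk$. The Vandermonde formula, Gauss's product identity and Poisson summation yield
$$\lim\rho_N(w)=\sqrt{\frac{2\pi}\tau}\prod_{j\ge1}\tanh\frac{aj}2=\sqrt{\frac{2\pi}\tau}\sum_{j\in\mathbb Z}(-1)^je^{-aj^2}=\sqrt{2\alpha\beta}\sum_{j\in\mathbb Z}e^{-\tau\alpha\beta(j+1/2)^2}.$$
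As $\tau\to\infty$, this is asymptotic to $2\sqrt{2\alpha\beta}\,e^{-\tau\alpha\beta/4}$. In the same limit the amplitude tends to zero, so $\mathcal F(w)\sim\sqrt2\,e^{-\tau\alpha\beta/4}$ by Lemma 6.1. Thus $c_0=2\sqrt{\alpha\beta}$. ∎

## 7. Identification with the TBA determinants

Fix a paired state. Put $\Pi_A(z)=\prod_j\sinh A(z-\theta_j)$, define $\Pi_B$ likewise, and set
$$W=\frac{Q^2}{\Pi_A\Pi_B},\qquad W_N=e^{r\cosh x}w_N^\circ\,W .$$
The weight $W$ is smooth, even and strictly positive, and $W_N$ is $(N+m)$-saturated. From now on, $u,v,\gamma,\sigma,\omega,\tilde\omega,\mathsf U,\mathsf V,X$ refer to $W$.

Since $\zeta(z)\zeta(z-i\pi)=1$, equation (5.1) is solved by
$$u(z)=e^{-r\cos\alpha\cosh z+(P_\alpha*H)(z)}\prod_j\frac{\zeta(z-\theta_j+i\alpha)\,\zeta(z-\theta_j-i\alpha)}{\cosh A(z-\theta_j)}, \tag{7.1}$$
and by the same expression with $\beta,B$ for $v$. The zeros on the boundary of each strip cancel. Using $\zeta^{[-2\alpha]}/\zeta^{[2\alpha]}=\mathsf s$ and (6.2), we find $\gamma=e^{iR\sinh z}\gamma_1$, where
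$$\gamma_1(z)=\prod_j\mathsf s(z-\theta_j)\,\exp\Bigl(\frac1{\pi i}\int\tanh(z-x)\,(S*L-L)(x)\,dx\Bigr).$$
The function $S*L-L$ is Schwartz and has integral zero. So $\gamma_1$ is bounded and continuous on $0\le\operatorname{Im}z\le\pi/2$, and it tends to $1$ at both ends of the strip.

Put $f=e^{P_\beta*L}$ and $\tilde f=e^{P_\alpha*L}$. We claim that
$$Q^{[\alpha]}Q^{[-\alpha]}=uf\prod_j\cosh A(x-\theta_j),\qquad Q^{[\beta]}Q^{[-\beta]}=v\tilde f\prod_j\cosh B(x-\theta_j), \tag{7.2}$$
$$\tilde f^{[-\alpha]}f^{[\beta]}=1+Y,\qquad\tilde f^{[\alpha]}f^{[\beta]}\gamma^{[\pi/2]}=Y. \tag{7.3}$$
The first identity in (7.3) is (5.1) for the weight $1+Y$. In the others, the factors that do not involve $L$ agree by inspection. With $q=\pi p/2$ and $\widehat H=\widehat L/\cosh q$, the logarithms of the remaining factors agree because
$$\cosh\alpha p-\frac{\sinh\beta p}{\sinh q}=\frac{\cosh q\,\sinh\alpha p}{\sinh q},$$
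the same holds with $\alpha$ and $\beta$ exchanged, and
$$\frac{e^{-\alpha p}\sinh\beta p+e^{-\beta p}\sinh\alpha p}{\sinh q}+e^{-q}\,\frac{\cosh q-\cosh\delta p}{\sinh q\cosh q}=\frac{\cosh\delta p}{\cosh q}.$$

**Proposition 7.1.** *The amplitudes of $W_N$ are uniformly admissible for large $N$, and*
$$\lim_{N\to\infty}\rho_{N+m}(W_N)=\frac{\sqrt2\,\pi}{b+b^{-1}}\;\frac{4^m\,Q(0)Q(i\alpha)Q(i\beta)Q(\frac{i\pi}2)}{\prod_{j=1}^m\varpi(\theta_j)}\;\frac{\det(1-G_+)}{\det(1-G_-)}. \tag{7.4}$$

*Proof.* By (7.3), $|\gamma^{[\pi/2]}|=n\le e^{-R}$. The three-lines theorem gives $|\gamma|\le e^{-R/2}$ on $\operatorname{Im}z=\pi/4$. The amplitude of $W_N$ is $\gamma_1$ times that of $w_N^\circ$, so it is uniformly bounded.

For large $|\operatorname{Re}z|$, the bound on its real part follows from Lemma 6.2 and $\gamma_1\to1$. On the remaining compact segment it follows from uniform convergence to $\gamma$. By Theorem 6.3 and Lemma 6.1, the limit in (7.4) is $2\sqrt{\alpha\beta}\,\mathcal F(W)$.

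To compute $\operatorname{Sdet}X=\operatorname{Sdet}X^{(\beta)}$, consider
$$\Xi=\bigl(\mathsf C_\alpha\tilde f\mathsf C_\alpha^{-1}\bigr)^*X^{(\beta)}\bigl(\mathsf C_\beta f\mathsf C_\beta^{-1}\bigr)=\mathsf C_\alpha^{-1}\tilde f\,(\mathsf C_{\pi/2}-\Gamma)\,f\,\mathsf C_\beta^{-1}.$$
Lemma 4.1(5) gives $\operatorname{Sdet}\Xi=(f(0)\tilde f(0))^{1/2}\operatorname{Sdet}X$. Write $\Gamma$ with $y=\pi/2$. By (7.3),
$$\tilde f\,\mathsf E_{\pi/2}\,f=\mathsf E_\alpha(1+Y)\mathsf E_\beta,\qquad\tilde f\,\mathsf E_{-\alpha}\gamma^{[\pi/2]}\mathsf E_\beta\,f=\mathsf E_{-\alpha}Y\mathsf E_\beta .$$
Adding the complex conjugate terms, we obtain
$$\Xi=\mathsf C_\alpha^{-1}\bigl(\mathsf C_{\pi/2}+\Delta_\alpha Y\Delta_\beta\bigr)\mathsf C_\beta^{-1}=\mu_\beta(1+X_1X_2),$$
where $X_1=\mu_\beta^{-1}\tanh\alpha\mathsf p$ and $X_2=Y\tanh\beta\mathsf p$ are odd.

Let $\mathsf S$ be convolution by $S$. Since $\Delta_\alpha\Delta_\beta=\mathsf C_{\pi/2}-\mathsf C_\delta$, we have $X_2X_1=Y(1-\mathsf S)$. Moreover,
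$$1+tY(1-\mathsf S)=(1+tY)\Bigl(1-\frac{tY}{1+tY}\,\mathsf S\Bigr)$$
is invertible for $0\le t\le1$, because $\|\mathsf S\|=1$. Lemma 4.1(3) and (4) now give
$$\frac1{\operatorname{Sdet}\Xi}=\sqrt2\,(1+Y(0))^{1/2}\,\frac{\det(1-G_+)}{\det(1-G_-)}.$$
Consequently
$$\mathcal F(W)=\sqrt2\,\bigl[W\cdot uf\cdot v\tilde f\cdot(1+Y)\bigr](0)^{1/2}\;\frac{\det(1-G_+)}{\det(1-G_-)}.$$
Insert (7.2) and $1+Y(0)=Q(i\pi/2)^2$. Each of the four values of $Q$ has sign $(-1)^m$, so their product is positive. This gives (7.4). ∎

## 8. The correlation kernel at the zeros of $Q$

This section is needed only when $m\ge1$. Let $K_N$ be the kernel of Section 5.2 for the weight $W_N$, and put $K_N^\pm(x,y)=\frac12[K_N(x,y)\pm K_N(-x,y)]$.

The even and odd ensembles of size $N+m$ with weight $W_N$ are biorthogonal ensembles. They are therefore determinantal, with kernels $2K^\pm_N$ relative to $W_N\,dx$ on $(0,\infty)$ [Bo]. Their $m$-point functions at $(\theta_1,\dots,\theta_m)$ are
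$$\varrho_N^\pm=\det\bigl[2W_N(\theta_k)K_N^\pm(\theta_k,\theta_j)\bigr]_{j,k=1}^m .$$
Fixing $m$ points at $\theta_1,\dots,\theta_m$ multiplies the weight of every other point by $4^m\Pi_A\Pi_B$. The even ensemble has one more point than the odd one, so (3.1) gives
$$\rho_N(\Pi_A\Pi_BW_N)=4^{-m}\prod_{j=1}^m\varpi(\theta_j)\;\rho_{N+m}(W_N)\;\frac{\varrho_N^+}{\varrho_N^-}. \tag{8.1}$$

**Proposition 8.1.** $\displaystyle\lim_{N\to\infty}\varrho_N^\pm=(2\pi)^{-m}\det\mathcal J_\mp$.

*Proof.* We first express point values through $\mathsf K$. For real $\theta$ put
$$F_\theta(z)=\frac{\sigma(\theta)}{\sinh(z-\theta-i\alpha)}+\frac{\overline{\sigma(\theta)}}{\sinh(z-\theta+i\alpha)},\qquad a_\theta=\frac i{2\pi}\bigl(\bar\sigma F_\theta^{[\alpha]}-\sigma F_\theta^{[-\alpha]}\bigr).$$
The poles at $x=\theta$ cancel, so $a_\theta\in L^2$.

Let $\phi$ be entire and $2i\alpha$-periodic, with $u(z)\phi(z+i\alpha)$ bounded in $|\operatorname{Im}z|\le\alpha$. Integrate $u(z)F_\theta(z)\phi(z+i\alpha)$ around this strip. The two half-residues give
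$$\int a_\theta\,\omega\,\phi\,dx=\omega(\theta)\phi(\theta).$$
Define $\tilde a_\theta$ in the same way with $\beta$. It has the same property with $v$ and $\tilde\omega$.

Apply these constructions to $W_N$. The phases $\sigma_N$ converge to $\sigma$ locally in $C^1$ by Lemma 6.2. Hence the evaluation vectors converge in $L^2$, and $\mathsf U_N$ and $\mathsf V_N^*$ converge strongly. The inverses $X_N^{-1}$ are uniformly bounded, so they also converge strongly. By (5.4),
$$\lim_{N\to\infty}K_N(\theta,\theta')=\frac{\int\tilde a_{\theta'}\,\mathsf Ka_\theta\,dx}{\omega(\theta)\tilde\omega(\theta')},\qquad\mathsf K:=1-\mathsf UX^{-1}\mathsf V^*. \tag{8.2}$$
Since $X=\mathsf V^*\mathsf U$, the operator $\mathsf K$ annihilates $\operatorname{ran}\mathsf U$ and fixes $\ker\mathsf V^*$.

We next compute $\mathsf Ka_{\theta_k}$. Write $\partial_k=\partial/\partial\theta_k$ and put
$$T=\frac{Q^{[2\alpha]}+Q^{[-2\alpha]}}Q,\qquad\phi_k=\Pi_B\,\partial_kT .$$
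The residue of $T$ at $\theta_j$ is $Q(\theta_j+2i\alpha)(1+e^{iZ_j})/Q'(\theta_j)$, which vanishes at the paired state. Therefore $\partial_kT$ has at most simple poles there, and
$$\phi_k(\theta_j)=-i\,d_j\mathcal J_{jk},\qquad d_j=\frac{\Pi_B'(\theta_j)\,Q(\theta_j+2i\alpha)}{Q'(\theta_j)}. \tag{8.3}$$
By Lemma A.2, $\phi_k$ is entire and $2i\beta$-periodic, and $v(z)\phi_k(z+i\beta)$ decreases rapidly in $|\operatorname{Im}z|\le\beta$. Cauchy's theorem gives $\int\phi_k\,\Delta_\beta(vF)\,dx=0$ for all $F\in\mathcal H_\beta$. As $\phi_k$ is real on $\mathbb R$, this says that $\tilde\omega\phi_k\in\ker\mathsf V^*$.

Put
$$\psi_k=\partial_k\log Q=-\frac1{\sinh(z-\theta_k)}+\tfrac12\partial_kH,\qquad E_k=f\,\Delta_\alpha\psi_k,$$
where the shifts are taken pointwise. Differentiation gives $Q^2\partial_kT=\Delta_\alpha(Q^{[\alpha]}Q^{[-\alpha]}\Delta_\alpha\psi_k)$. The first identity in (7.2) extends to $|\operatorname{Im}z|\le\alpha$, and it turns this into
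$$\tilde\omega\phi_k=(-1)^m\bigl(\bar\sigma E_k^{[\alpha]}-\sigma E_k^{[-\alpha]}\bigr). \tag{8.4}$$

In the closed strip, $E_k$ has only the poles $\theta_k\pm i\alpha$, with residues $\pm f(\theta_k\pm i\alpha)$. Put $e_k=\overline{\sigma(\theta_k)}f(\theta_k+i\alpha)$. By (7.2),
$$\omega(\theta_k)e_k=(-1)^m\frac{Q'(\theta_k)\,Q(\theta_k+2i\alpha)}{\Pi_A'(\theta_k)}=(-1)^mW(\theta_k)\,d_k .$$
The Bethe equation makes $Q(\theta_k+2i\alpha)$ purely imaginary, so $\bar e_k=-e_k$. Hence $E_k$ and $e_kF_{\theta_k}$ have the same two residues, and their difference lies in $\mathcal H_\alpha$. Applying $\mathsf K$ to (8.4) gives
$$\tilde\omega\phi_k=-2\pi i\,(-1)^me_k\,\mathsf Ka_{\theta_k}.$$

Together with (8.2) and (8.3), this yields
$$\lim_{N\to\infty}K_N(\theta_k,\theta_j)=\frac{d_j}{d_k}\,\frac{\mathcal J_{jk}}{2\pi W(\theta_k)}.$$
Evenness of $Q$ and the Bethe equation give $d_{-k}=-d_k$. Thus $2W_N(\theta_k)K_N^\pm(\theta_k,\theta_j)$ tends to $d_jd_k^{-1}(\mathcal J_{jk}\mp\mathcal J_{j,-k})/2\pi$. The factors $d_jd_k^{-1}$ cancel in the determinant. ∎

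**Proposition 8.2.** $\det\mathcal J_\pm>0$.

*Proof.* We bound $\varrho_N^\pm$ from below. Write $\rho=\rho_{N+m}(W_N)$ and $\Phi=\Phi_{N+m,W_N}$. In both ensembles,
$$\mathbb E^\pm\prod_{l\ge1}\chi(0,x_l)\ \ge\ \frac{\rho}{\int_{\mathbb R}W_N}.$$
For the odd ensemble this follows from (3.2) and $\Phi(x)\le\Phi(0)$. For the even ensemble the left side is at least $\frac2\rho\int_0^\infty W_N\Phi^2$, and the Cauchy–Schwarz inequality applies.

By (7.4), the right side is at least $2\eta>0$ for all large $N$. So $\prod_{l\ge1}\chi(0,x_l)\ge\eta$ with probability at least $\eta$.

Fix $\ell>\theta_m$, and choose $k\ge m$ with $\chi(0,\ell+1)^k<\eta$. The event
$$x_{k+1}>\ell+1,\qquad\prod_{l>k}\chi(0,x_l)\ge\eta$$
then has probability at least $\eta$.

Given the points $x_l$ with $l>k$, the others follow the ensemble of size $k$, tilted by $\prod_{i\le k<l}\chi(x_i,x_l)\le1$. There is a constant $C$ with $\chi(\ell,y)\ge\chi(0,y)^C$ for $y\ge\ell+1$. So on our event the tilt is at least $\eta^{C(k+1)}$ whenever $x_k<\ell$.

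It follows that $\varrho_N^\pm$ is at least $\eta^{C(k+1)+1}$ times the $m$-point function of the size-$k$ ensemble restricted to $x_k<\ell$. The latter has a positive limit, because $W_N\downarrow W>0$. Proposition 8.1 completes the proof. ∎

## 9. The limit formula and the $g$-function

*Proof of Theorem 2.1.* The weights $\Pi_A\Pi_BW_N=e^{r\cosh x}w_N^\circ Q^2$ approximate $Q^2$ as in Proposition 3.1. Hence $\rho_N(Q^2)$ decreases to the limit of (8.1). For $m=0$ that formula holds with $\varrho_N^\pm=1$. Inserting Propositions 7.1, 8.1 and 8.2 gives (2.3). ∎

*Proof of Corollary 2.2.* Put
$$k_\xi(x)=\frac{\cosh\xi\,\cosh x}{2\pi(\sinh^2x+\cosh^2\xi)}.$$
Since $L$ is even, $\int k_\xi L\,dx=H(\xi)/2$. Direct computation gives
$$\frac{(\log\mathcal R)'}{2\pi i}=2k_{\xi_1}+2k_{\xi_2}-k_0-\sum_{y=\alpha,\beta}\frac{\sin y}{2\pi(\cosh x+\cos y)},\qquad S(2x)=\sum_{y=\alpha,\beta}\frac{\sin y\cos y}{2\pi(\cosh^2x-\cos^2y)}.$$
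The difference of these two expressions is $2k_{\xi_1}+2k_{\xi_2}-k_0-k_{i\alpha}-k_{i\beta}$. Also $L(0)=H(i\pi/2)$.

For the ground state, $e^{H(z)/2}=Q(z)e^{(r/2)\cosh z}$. Therefore (2.4) becomes
$$e^{-2R\mathcal E}g^2=\frac{Q(\xi_1)^2\,Q(\xi_2)^2}{Q(0)Q(i\alpha)Q(i\beta)Q(\frac{i\pi}2)}\;\frac{\det(1-G_-)}{\det(1-G_+)}.$$
Comparison with (2.3) for $m=0$ gives the formula. Monotonicity gives the lower bounds. ∎

## Appendix A. Properties of the TBA data

**Lemma A.1.** *Equation (2.1) has a unique solution with bounded $L\ge0$. It depends smoothly on the $\theta_j$ and satisfies $n\le e^{-R}$. The functions $Y$, $L$ and $\partial_kL$ are Schwartz. The functions $H$ and $\partial_kH$ are Schwartz uniformly on the lines of $|\operatorname{Im}z|\le\pi/2$. On the real line,*
$$Q^{[\delta]}Q^{[-\delta]}=Y,\qquad Q^{[\pi/2]}Q^{[-\pi/2]}=1+Y. \tag{A.1}$$

*Proof.* We use the contraction argument of Fring, Korff and Schulz [FKS]. Write $Y=Y_0e^\varphi$ with $\varphi=S*L$. Since
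$$\mathsf s(x+\tfrac{i\pi}2)=\frac{\cosh x-\cos\delta}{\cosh x+\cos\delta}\in[0,1],$$
we have $0\le Y_0\le e^{-R\cosh x}$.

The kernel $S$ is positive with integral one. So the map $\varphi\mapsto S*\log(1+Y_0e^\varphi)$ preserves the set $0\le\varphi\le-\log(1-e^{-R})$. On this set $n\le e^{-R}$, so the map is a contraction. Taking suprema shows that every bounded fixed point lies in the set. The implicit function theorem gives smooth dependence on the $\theta_j$.

As convolutions with $S$, both $\varphi$ and $\partial_k\varphi$ have bounded derivatives of all orders. This gives the statements about $Y$ and $L$. Those about $H$ follow from the Fourier multiplier $e^{-yp}/\cosh(\pi p/2)$. Finally, (A.1) follows by substitution in (2.2), using $\operatorname{Re}H^{[\delta]}=S*L$ and $\operatorname{Re}H^{[\pi/2]}=L$. ∎

**Lemma A.2.** *At a paired state, $\phi_k=\Pi_B\,\partial_kT$ extends to an entire $2i\beta$-periodic function. Moreover, $v(z)\phi_k(z+i\beta)$ decreases rapidly, uniformly in $|\operatorname{Im}z|\le\beta$.*

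*Proof.* First let the $\theta_j$ be arbitrary. The first identity in (A.1) continues $Y$ to $|\operatorname{Im}z|<2\alpha$. Put $\tilde Q=Qe^{(r/2)\cosh z}$. The formula
$$\tilde Q(z+\tfrac{i\pi}2)=\frac{1+Y(z)}{\tilde Q(z-\frac{i\pi}2)},\qquad0\le\operatorname{Im}z<2\alpha,$$
and its reflection continue $\tilde Q$ holomorphically to $|\operatorname{Im}z|<\pi/2+2\alpha$. On $|\operatorname{Im}z|\le\pi/2+\alpha$, the function $\tilde Q$ is bounded and $\partial_k\tilde Q$ decreases rapidly. Since $\beta+2\alpha=\pi/2+\alpha$, the function $T$ is meromorphic near $|\operatorname{Im}z|\le\beta$, with poles only at the $\theta_j$.

Evaluate $Q^{[\pi/2]}Q^{[-\pi/2]}-Q^{[\delta]}Q^{[-\delta]}=1$ at $x\pm i\alpha$ and subtract. The result is
$$Q^{[-\beta]}\bigl(Q^{[\beta+2\alpha]}+Q^{[\beta-2\alpha]}\bigr)=Q^{[\beta]}\bigl(Q^{[-\beta+2\alpha]}+Q^{[-\beta-2\alpha]}\bigr),$$
that is, $T^{[\beta]}=T^{[-\beta]}$. At a paired state the poles of $\partial_kT$ are at most simple, as shown before (8.3). They are cancelled by $\Pi_B$, which is $2i\beta$-periodic because it has an even number of factors. This proves the first assertion.

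For $z=x+iy$ with $0\le y\le\beta$,
$$\bigl|e^{-\frac r2(\cosh(z\pm2i\alpha)-\cosh z)}\bigr|=e^{r\cosh x\,\sin\alpha\,\sin(\alpha\pm y)}\le e^{r\cosh x\,\sin\alpha\,\sin(\alpha+y)}.$$
By the formula for $v$ in (7.1), $|v(z-i\beta)\Pi_B(z)|$ is at most a constant times the reciprocal of the right side. The remaining factors $\partial_k(\tilde Q^{[\pm2\alpha]}/\tilde Q)$ in $\partial_kT$ decrease rapidly. The range $\beta\le y\le2\beta$ follows by periodicity and complex conjugation. ∎
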